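\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\OD}{\mathrm{OD}}

\title{On the lengths of prewellorderings in the odd game pointclasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume $AD$. Sargsyan proved that the lengths of the prewellorderings in $\bigcup_n\Game^{2k+1}(\omega\cdot n\text{-}\bP^1_1)$ have supremum $\kappa^1_{2k+3}$. We give a short proof of this theorem from the coding lemma, the cone theorem and ordinal definability in the models $L[x]$.
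\end{abstract}

Several facts about the projective ordinals were first obtained by iterating mice. Hjorth \cite{Hjorth} used iterations of $\M_1$ to bound the prewellorderings in $\Game(\omega\cdot n\text{-}\bP^1_1)$ below $\aleph_\omega$. Sargsyan \cite{Sargsyan} found the supremum at every odd level by internalizing the directed system of iterates of $\M_{2k+1}$ and relating its limit to $\mathrm{HOD}^{L(\R)}$. Levinson \cite{Levinson} later obtained the upper bound from a theorem on sequences of distinct sets, using the same direct limits.

In this paper we prove Sargsyan's theorem, stated in Section~\ref{sec:main}, without iteration trees, extender algebras, direct limits or the analysis of $\mathrm{HOD}^{L(\R)}$. The lower bound comes from periodicity. For the upper bound, we consider the reals which are ordinal definable from almost every $(2k+1)$-tuple of Turing degrees. The remaining reals form a nonempty $\kappa^1_{2k+3}$-Suslin set. A prewellordering of length $\kappa^1_{2k+3}$ would let almost every tuple define an illfounded piece of a tree for this set. The leftmost branch of that piece would give a member of the set which is definable from almost every tuple, and this is absurd.

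\medskip
\noindent\textbf{Attributions.} Sections~\ref{sec:games} and~\ref{sec:semi} are classical. Section~\ref{sec:semi} is a weak form of Steel's theorem in \cite{Steel}, followed by the usual periodicity arguments \cite[6B, 6C]{Mos}. Lemmas~\ref{lem:local} and~\ref{lem:D} adapt ideas of Martin \cite{Martin83} and of $Q$-theory \cite{KMS}, in particular the description of $Q_3$ as the reals of $\mathrm{HOD}^{L[x]}$ for a cone of $x$ (see also \cite{SW}). Studying these pointclasses through their restrictions to countable sets is familiar from the theory of envelopes \cite{Jackson,Wilson}. The coding lemma was applied to this problem in \cite{Hjorth,Sargsyan}, and a contradiction obtained by reflecting a Suslin representation into a small model occurs in the proof of Woodin's theorem given in \cite{Sargsyan}. What we add is the direct argument for Proposition~\ref{prop:upper}.

\section{On games and Suslin sets}\label{sec:games}

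We work in $ZF+DC+AD$.\footnote{$AD$ alone suffices for the main theorem. It concerns projective sets and cardinals below the projective ordinals, and by the coding lemma these are the same in $V$ and $L(\R)$. By \cite{KechrisDC}, $L(\R)\vDash AD+DC$.} We write $\R=\omega^\omega$. Pointclasses consist of subsets of finite products of $\omega$ and $\R$, and finite sequences are coded recursively. The field of a prewellordering may be any set of reals. A set is \emph{$\lambda$-Suslin} if it is the projection $p[T]$ of a tree $T$ on $\omega^i\times\lambda$ for some $i$. For infinite $\lambda$, these sets are closed under $\exists^\R$. The ordinal $\delta^1_n$ is the supremum of the lengths of the $\bD^1_n$ prewellorderings. We use the following standard results; see \cite[2G, 7D]{Mos} and \cite{Kechris78}.

\begin{theorem}\label{thm:classical} Let $k<\omega$.
\begin{enumerate}
\item $\delta^1_{2k+3}$ is the successor of a cardinal $\kappa^1_{2k+3}$ of cofinality $\omega$, and every $\bS^1_{2k+3}$ set is $\kappa^1_{2k+3}$-Suslin.
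\item \emph{(Kunen--Martin)} For infinite $\lambda$, every $\lambda$-Suslin wellfounded relation has rank $<\lambda^+$.
\item \emph{(Coding lemma)} Let $\preceq$ be a $\bD^1_{2k+3}$ prewellordering with field $F$ and rank function $x\mapsto|x|$. For every set $X$ of $n$-tuples of ordinals, the set $\{\vec x\in F^n:(|x_0|,\dots,|x_{n-1}|)\in X\}$ is $\bS^1_{2k+3}$.
\end{enumerate}
\end{theorem}

As usual, $x\in\Game B$ iff player I wins the game on $\omega$ with payoff $\{y:(x,y)\in B\}$. A set $A$ is $\omega\cdot n\text{-}\bP^1_1$ if there are $\bP^1_1$ sets $A_\alpha$, for $\alpha<\omega\cdot n$, such that, with $A_{\omega\cdot n}=\emptyset$, we have $x\in A$ iff the least $\alpha$ with $x\notin A_\alpha$ is odd. Put
\[
\Lambda_j=\bigcup_{n<\omega}\Game^j(\omega\cdot n\text{-}\bP^1_1).
\]
Call a function $h$ into an ordinal $<\omega^2$ a \emph{counter} if each set $\{x:h(x)\geq\alpha\}$ is $\bP^1_1$. Every set in $\Lambda_0$ has the form $\{x:h(x)\text{ is odd}\}$ for a counter $h$.

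\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item If $h_1,h_2$ are counters and $E$ is any set of pairs of ordinals, then $\{x:(h_1(x),h_2(x))\in E\}\in\Lambda_0$.
\item $\Lambda_j$ is closed under continuous preimages and Boolean operations, and $\bS^1_{j+1}\cup\bP^1_{j+1}\subseteq\Lambda_j\subseteq\bD^1_{j+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say $h_1,h_2$ take values below $\omega\cdot n$. Order the pairs of such values by natural sum, and then by first coordinate. Each sum arises from finitely many pairs, so the order type is $<\omega^2$. Let $\gamma(x)$ be the position of $(h_1(x),h_2(x))$. Put $h(x)=2\cdot\gamma(x)+1$ if this pair is in $E$, and $h(x)=2\cdot\gamma(x)$ otherwise. Our order extends the coordinatewise order. Hence $A_\alpha=\{h>\alpha\}$ is a countable union of sets $\{h_1\geq\beta_1\}\cap\{h_2\geq\beta_2\}$, and is $\bP^1_1$. These sets witness the claim.

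(2) For $j=0$, Boolean closure follows from (1), and the rest is clear. The closure properties pass from $\Lambda_j$ to $\Lambda_{j+1}$: for a complement, use determinacy and exchange the players; for a union, let I choose the game. The inclusions follow by induction, since $\exists^\R\Lambda_j\cup\forall^\R\Lambda_j\subseteq\Game\Lambda_j$ and, by determinacy, $\Game\bD^1_n\subseteq\bD^1_{n+1}$.
\end{proof}

\section{On semiscales}\label{sec:semi}

A \emph{semiscale} on $A$ is a countable family of maps $\varphi_n$ from $A$ to wellordered sets with the following property: if $x_i\in A$, $x_i\to x$, and for each $n$ the sequence $\langle\varphi_n(x_i):i<\omega\rangle$ is eventually constant, then $x\in A$. It is a \emph{$\Lambda_j$-semiscale} if each prewellordering $\{(x,x')\in A^2:\varphi_n(x)\leq\varphi_n(x')\}$ is in $\Lambda_j$. In that case $A\in\Lambda_j$ as well. No uniformity in $n$ is required.

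\begin{lemma}\label{lem:semi}
Every $\bP^1_{2k+2}$ set has a $\Lambda_{2k+1}$-semiscale.
\end{lemma}

\begin{proof}
First let $A=p[T]$ be $\bS^1_1$, with $T$ a tree on $\omega\times\omega$. For $s\in\omega^{<\omega}$, let $h_s(x)$ be the least $i$ such that the tree $T_x$ has a branch extending $s^\frown i$, and let $h_s(x)=\omega$ if there is none. Each $h_s$ is a counter, so it induces a $\Lambda_0$ prewellordering of $A$ by Lemma~\ref{lem:closure}. Suppose $x_i\in A$, $x_i\to x$, and each $h_s(x_i)$ is eventually equal to $h(s)$. Put $f(n)=h(f\rest n)$. By induction on $n$, $f\rest n\in\omega^n$ and $f\rest n$ extends to a branch of $T_{x_i}$ for all large $i$. So $f$ is a branch of $T_x$. Thus $A$ has a $\Lambda_0$-semiscale.

It now suffices to show that if $B$ has a $\Lambda_j$-semiscale $\langle\varphi_n\rangle$, then $\exists^\R B$ and $\forall^\R B$ have $\Lambda_{j+1}$-semiscales. For $(x,y)\in B$ put
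\[
\theta_n(x,y)=(\varphi_0(x,y),y(0),\dots,\varphi_n(x,y),y(n)),
\]
and compare these tuples lexicographically. Each $\theta_n$ induces a $\Lambda_j$ prewellordering of $B$. In the games below, I and II alternately play the digits of $y$ and $y'$ respectively.

For $x\in\exists^\R B$ let $\psi_n(x)=\min\{\theta_n(x,y):(x,y)\in B\}$. Given $x,x'\in\exists^\R B$, we have $\psi_n(x)\leq\psi_n(x')$ iff I wins the game with payoff
\[
(x,y)\in B\ \wedge\ \big[(x',y')\notin B\ \vee\ \theta_n(x,y)\leq\theta_n(x',y')\big],
\]
since the appropriate player wins by playing a real which attains the minimum. So $\psi_n$ induces a $\Lambda_{j+1}$ prewellordering. Suppose $x_i\to x$ and each $\psi_n(x_i)$ is eventually constant. Choose $y_i$ attaining $\psi_i(x_i)$. Then $\theta_n(x_i,y_i)=\psi_n(x_i)$ for $n\leq i$. Hence the $y_i$ converge to some $y$, and $(x,y)\in B$.

For $x,x'\in\forall^\R B$ and $s\in\omega^n$, let $G_s(x,x')$ be the game which II wins iff $\theta_n(x,s^\frown y)\leq\theta_n(x',s^\frown y')$. Put $x\leq_s x'$ iff II has a winning strategy. This relation is in $\Lambda_{j+1}$. It is transitive, by composing strategies. It is reflexive and connected, since a winning strategy for I in $G_s(x,x')$ yields one for II in $G_s(x',x)$. It is also wellfounded: if I won every $G_s(x_i,x_{i+1})$, then copying I's moves in game $i+1$ as II's moves in game $i$ would give an infinite descending sequence of values of $\theta_n$.

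To see that the rank functions of the $\leq_s$ form a semiscale, suppose $x_i\to x$ with each rank eventually constant, and fix $y\in\R$. Passing to a subsequence, assume that II has a winning strategy $\tau_n$ in $G_{y\rest n}(x_{n+1},x_n)$ for every $n$. Define reals $y_n$ by recursion on the digit $i$. Put $y_n(i)=y(i)$ for $n>i$. Then, for $n=i,i-1,\dots,0$, let $y_n(i)$ be the reply of $\tau_n$ to the moves $y_{n+1}(n),\dots,y_{n+1}(i)$. We get $y_n\to y$ and
\[
\theta_n(x_{n+1},y_{n+1})\leq\theta_n(x_n,y_n).
\]
So for each $m$, the sequence $\theta_m(x_n,y_n)$ is nonincreasing for $n\geq m$, and hence eventually constant. Thus $(x,y)\in B$. As $y$ was arbitrary, $x\in\forall^\R B$.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $u_1,u_2,\dots$ be the uniform indiscernibles. Let $\M_j(x)$ be the minimal proper class mouse over $x$ with $j$ Woodin cardinals, so that $\M_0(x)=L[x]$. For $j\geq1$, a set $A$ is in $\bG_{j,m}$ if there are a real $z$ and a formula $\phi$ such that
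\[
x\in A\iff\M_{j-1}(x,z)\vDash\phi[x,z,u_1,\dots,u_m].
\]
Let $a_{j,m}$ be the supremum of the lengths of the prewellorderings in $\bG_{j,m}$.

\begin{theorem}[Martin \cite{Martin83} for $j=1$; Neeman \cite{Neeman1,Neeman2}]\label{thm:MN}
For $j\geq1$, $\Lambda_j=\bigcup_m\bG_{j,m}$.
\end{theorem}

Our arguments use only Martin's inclusion $\Lambda_1\subseteq\bigcup_m\bG_{1,m}$. The rest of Theorem~\ref{thm:MN} serves, as it does in \cite{Sargsyan}, to identify the two forms of the following statement. The case $k=0$ is due to Hjorth.

\begin{theorem}[Main Theorem; Sargsyan]\label{thm:main}
Assume $AD$ and let $k<\omega$. The supremum of the lengths of the prewellorderings in $\Lambda_{2k+1}$ is $\kappa^1_{2k+3}$. Equivalently,
\[
\sup_{m<\omega}a_{2k+1,m}=\kappa^1_{2k+3}.
\]
\end{theorem}

From now on we fix $k$ and write $\ell=2k+1$ and $\kappa=\kappa^1_{2k+3}$.

\section{The model associated to a sequence of degrees}

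We identify the Turing degree of a real $t$ with the countable set $d=\{y\in\R:y\leq_T t\}$, and write $L[d]$ for $L[t]$. For a relation $R$, we let $R\cap d$ be the set of tuples in $R$ whose real coordinates lie in $d$.

By Martin's cone theorem \cite{Martin68}, every set of degrees contains a cone or is disjoint from one. Hence the quantifier $\forall^*d$, ``for a cone of $d$'', commutes with negation and with countable conjunctions. The same is then true of
\[
\forall^*\vec d\ =\ \forall^*d_1\,\forall^*d_2\cdots\forall^*d_\ell,
\]
which we read as ``for almost every $\vec d$''. In other words, this quantifier is given by a countably complete ultrafilter. For almost every $\vec d$ we have $d_1\subseteq\dots\subseteq d_\ell$, and $d_1$ includes any countable set of reals fixed in advance.

If $v\in d_1\subseteq\dots\subseteq d_\ell$, let $\OD(v,\vec d)$ be the class of sets definable in $(L[d_\ell],\in)$ from $v,d_1,\dots,d_\ell$ and ordinals. Otherwise let it be empty. This class has a canonical wellordering $<_{v,\vec d}$, which depends only on $v$ and $\vec d$.

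\subsection{Internalizing the game quantifier}

\begin{lemma}\label{lem:local}
For every $R\in\Lambda_\ell$ there is a real $z$ such that, whenever $z\leq_T v$, we have $R\cap d_1\in\OD(v,\vec d)$ for almost every $\vec d$.
\end{lemma}

\begin{proof}
Write $R=R_1$, where $R_i=\Game R_{i+1}$ for $1\leq i<\ell$ and $R_\ell\in\Lambda_1$. By Martin's theorem there are $z,\phi,m$ such that
\[
x\in R_\ell\iff L[x,z]\vDash\phi[x,z,u_1,\dots,u_m].
\]
Let $z\leq_T v$. If $v\in d_1\subseteq\dots\subseteq d_\ell$, then $L[d_\ell]$ can evaluate the right side for all $x$ from $d_\ell$. So $R_\ell\cap d_\ell\in\OD(v,\vec d)$.

Now let $i<\ell$ and fix $d_i$. For each of the countably many $x$ from $d_i$, choose a winning strategy for whichever player wins the game with payoff $\{y:(x,y)\in R_{i+1}\}$. Suppose $d_{i+1}\supseteq d_i$ contains all these strategies. Then for $x$ from $d_i$,
\begin{equation}\label{eq:game}
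x\in R_i\iff\exists\sigma\in d_{i+1}\ \forall y\in d_{i+1}\ \ (x,\sigma*y)\in R_{i+1},
\end{equation}
where $\sigma*y$ is the run in which I follows the strategy $\sigma$ and II plays $y$. Indeed, if I wins, the chosen strategy is a witness. If II wins, then the chosen strategy defeats each $\sigma\in d_{i+1}$ by playing some $y\in d_{i+1}$.

So for almost every $\vec d$, (\ref{eq:game}) holds for all $i<\ell$. It defines $R_i\cap d_i$ from $R_{i+1}\cap d_{i+1}$, $d_i$ and $d_{i+1}$. By downward induction, $R_i\cap d_i\in\OD(v,\vec d)$ for every $i$.
\end{proof}

\subsection{The reals which are definable almost everywhere}

Let
\[
D=\{(v,y)\in\R^2:\forall^*\vec d\ \ y\in\OD(v,\vec d)\},\qquad D_v=\{y:(v,y)\in D\}.
\]

\begin{lemma}\label{lem:D}
$D$ is $\Pi^1_{2k+3}$, and $D_v\neq\R$ for every $v$.
\end{lemma}

\begin{proof}
Let $d_i$ be the degree of $t_i$, and suppose $v\in d_1\subseteq\dots\subseteq d_\ell$. A real $y$ is in $\OD(v,\vec d)$ iff, for some countable limit ordinal $\beta>\omega$, it is definable over $(L_\beta[t_\ell],\in)$ from $v,\vec d$ and ordinals. From left to right this is reflection and condensation; the collapse fixes each $d_i$, since $d_i$ is countable in the model. From right to left, note that $L_\beta[t_\ell]$ depends only on $\beta$ and $d_\ell$. Hence ``$y\in\OD(v,\vec d)$'' is a $\Sigma^1_2$ property of $(v,y,t_1,\dots,t_\ell)$.

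For a Turing invariant property $P$, the cone theorem gives
\[
\forall^*d\,P(d)\iff\forall r\,\exists t\geq_T r\ P(t)\iff\exists r\,\forall t\geq_T r\ P(t).
\]
So $\forall^*d$ takes $\Sigma^1_n$ to $\Pi^1_{n+1}$, and $\Pi^1_n$ to $\Sigma^1_{n+1}$. Applying it $2k+1$ times to a $\Sigma^1_2$ property gives a $\Pi^1_{2k+3}$ property.

For $y,y'\in D_v$, put $y<y'$ iff $\forall^*\vec d\ (y<_{v,\vec d}y')$. This is a linear order, and by countable completeness it has no infinite descending sequence. So $D_v$ is wellorderable. Under $AD$, $\R$ is not.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proposition}\label{prop:upper}
Every prewellordering in $\Lambda_\ell$ has length $<\kappa$.
\end{proposition}

\begin{proof}
Suppose $\preceq$ is a prewellordering in $\Lambda_\ell$ of length at least $\kappa$, with field $F$ and rank function $x\mapsto|x|$. By Lemma~\ref{lem:D} and Theorem~\ref{thm:classical}(1), there is a tree $T$ on $\omega\times\omega\times\kappa$ with $p[T]=\R^2\setminus D$.

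The relation $\preceq$ is $\bD^1_{2k+3}$. Apply the coding lemma to each of the countably many sections of $T$ at a pair $(r,s)$ of finite sequences of integers. As $\bS^1_{2k+3}$ is closed under countable unions, we get a relation $W\in\bP^1_{2k+2}\subseteq\Lambda_\ell$ such that for all $n$, all $r,s\in\omega^n$ and all $\vec x\in F^n$,
\begin{equation}\label{eq:code}
(r,s,\langle|x_i|:i<n\rangle)\in T\iff\exists w\ W(r,s,\vec x,w).
\end{equation}
By Lemma~\ref{lem:local}, fix $v$ such that for almost every $\vec d$,
\begin{equation}\label{eq:od}
{\preceq}\cap d_1\in\OD(v,\vec d)\quad\text{and}\quad W\cap d_1\in\OD(v,\vec d).
\end{equation}
Since $D_v\neq\R$, there is a branch $(v,y^*,f)$ of $T$. Choose reals $x^*_n\in F$ and $w^*_n$, for $n<\omega$, such that
\[
|x^*_n|=f(n)\quad\text{and}\quad W(v\rest n,y^*\rest n,\langle x^*_i:i<n\rangle,w^*_n).
\]
Almost every $\vec d$ satisfies (\ref{eq:od}) and has all the $x^*_n$ and $w^*_n$ in $d_1$. We associate a real to each such $\vec d$.

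Let $\rho$ be the rank function of ${\preceq}\cap d_1$. Let $S$ be the tree of all initial segments of pairs $(s,\langle\rho(x_i):i<n\rangle)$ such that
\[
s\in\omega^n,\qquad\vec x\in(F\cap d_1)^n,\qquad\exists w\in d_1\ W(v\rest n,s,\vec x,w).
\]
By (\ref{eq:od}), $S\in\OD(v,\vec d)$. It has a branch in $V$, namely $(y^*,\langle\rho(x^*_n):n<\omega\rangle)$. Let $(y_{\vec d},g)$ be its leftmost branch. By the absoluteness of wellfoundedness, this branch belongs to $L[d_\ell]$ and is definable there from $S$. Hence
\[
y_{\vec d}\in\OD(v,\vec d).
\]
In $V$, the equation $e(\rho(x))=|x|$, for $x\in F\cap d_1$, defines a function $e$ on the range of $\rho$. By (\ref{eq:code}), $(v,y_{\vec d},e\circ g)$ is a branch of $T$. Hence
\[
y_{\vec d}\notin D_v.
\]

By countable completeness, each digit of $y_{\vec d}$ is constant almost everywhere, and so there is a single real $y$ with $y_{\vec d}=y$ for almost every $\vec d$. Then $y\notin D_v$, and yet $y\in\OD(v,\vec d)$ for almost every $\vec d$. This contradicts the definition of $D$.
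\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda$ be the supremum of the lengths of the prewellorderings in $\Lambda_\ell$. Clearly $\lambda$ is infinite, and $\lambda\leq\kappa$ by Proposition~\ref{prop:upper}.

Let $A$ be $\bP^1_{2k+2}$. By Lemma~\ref{lem:semi}, after passing to rank functions, $A$ has a semiscale $\langle\varphi_n\rangle$ with values in $\lambda$. Then $A$ is the projection of the tree
\[
\{(x\rest n,\langle\varphi_i(x):i<n\rangle):x\in A,\ n<\omega\}.
\]
So every $\bP^1_{2k+2}$ set, and hence every $\bS^1_{2k+3}$ set, is $\lambda$-Suslin. By the Kunen--Martin theorem, $\kappa^+=\delta^1_{2k+3}\leq\lambda^+$. Therefore $\kappa\leq\lambda$.
\end{proof}

\section{Some remarks}

Proposition~\ref{prop:upper} also bounds each level separately.

\begin{corollary}
For each $n$, the lengths of the prewellorderings in $\Game^{2k+1}(\omega\cdot n\text{-}\bP^1_1)$ are bounded below $\kappa$.
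\end{corollary}

\begin{proof}
This pointclass is closed under countable joins and, by letting II choose the game, under finite intersections. So it is closed under ordered sums of $\omega$ many prewellorderings. If the lengths were unbounded in $\kappa$, then, since $\mathrm{cf}(\kappa)=\omega$, some such sum would have length at least $\kappa$.
\end{proof}

The proof of Proposition~\ref{prop:upper} applies to any $\bD^1_{2k+3}$ prewellordering which satisfies the conclusion of Lemma~\ref{lem:local}. The oddness of $\ell$ enters through Lemma~\ref{lem:D}: an odd number of cone quantifiers puts the complement of $D$ in $\bS^1_{2k+3}$, where it is $\kappa$-Suslin.

The argument does not compute the individual ordinals $a_{2k+1,m}$. Their values for $k=0$ are in \cite{Hjorth}, and estimates for $k=1$ are announced in \cite{Zhu}. Nor does it give the description of $\kappa$ inside $\mathrm{HOD}^{L(\R)}$ which \cite{Sargsyan} establishes on the way to the main theorem.

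\end{document}
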